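\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}

\title{Rubel's two-parameter normal family from Montel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Tang and Zhang answered a question of Rubel by constructing an entire function $F(z,a,b)$ such that the functions $F(\cdot,a,b)$ form a normal family on $\C$ and $F_bF_{az}-F_aF_{bz}$ has no zeros. Their proof rests on the Rosay--Rudin theorem on attracting basins. We give a proof of less than a page whose only input is Montel's theorem on locally bounded sequences. The same proof works for any number of parameters.
\end{abstract}

\maketitle

\section{Introduction}

A family of entire functions is \emph{normal} on $\C$ if every sequence in it has a subsequence that converges locally uniformly to an entire function or to $\infty$. Rubel asked whether there is an entire function $F(z,a,b)$, not of the form $G(z,H(a,b))$ with $G,H$ entire, for which $\{F(\cdot,a,b):a,b\in\C\}$ is normal on $\C$. This is Problem~2.73 in \cite{BH,HL}. He, Tang and Zhang showed that there is.

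\begin{theorem}[{\cite[Theorem 1.2]{HTZ}}]\label{main}
There is an entire function $F$ on $\C^3$ such that
\begin{enumerate}
\item[(i)] the family $\{F(\cdot,a,b):a,b\in\C\}$ is normal on $\C$;
\item[(ii)] $F_bF_{az}-F_aF_{bz}\ne0$ at every point of $\C^3$.
\end{enumerate}
In particular, $F$ is not of the form $G(z,H(a,b))$ with $G,H$ entire.
\end{theorem}

\subsection*{Previous work}
The only proof I know of in the literature is that of \cite{HTZ}. It takes $F=U(a,b)+zV(a,b)$, where $(U,V)$ maps $\C^2$ biholomorphically onto a domain contained in $\{|u-v^2|<1+|v|\}$. Up to a change of coordinates, this domain is an attracting basin of a quadratic automorphism. The map $(U,V)$ is supplied by the theorem of Rosay and Rudin \cite{RR} that the basin of an attracting fixed point of an automorphism of $\C^n$ is biholomorphic to $\C^n$.

Maps of this kind go back to Poincar\'e \cite{P}, Fatou \cite{Fa} and Bieberbach \cite{Bi}, and Bieberbach's example already has constant Jacobian. For suitable quadratic automorphisms an easier case of the basin theorem suffices \cite[Theorem~9.1 and Example~9.4]{RR}. Frank \cite[\S3]{Fr} recently gave a self-contained treatment of one such example, for use in model theory. He linearizes the automorphism on its basin and inverts the linearizing map. He then deduces that the inverse has Jacobian $1$, has exponential type, and is a limit of rescaled iterates.

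\subsection*{What is new}
The contribution of this note is a proof of Theorem~\ref{main} that needs no basin, no linearization and no injectivity. We choose a quadratic map $g$ so that its rescaled iterates $g^n(2^{-n}p)$ have Jacobian $1$ and are bounded by $e^{\|p\|}$, each for a one-line reason. Any subsequential limit then solves the problem. Section~\ref{compare} compares this with the earlier arguments, and Section~\ref{more} extends the theorem to $m$ parameters.

The form $F=U+zV$ and the idea of confining $(U,V)$ to a parabolic region are taken from \cite{HTZ}. Rescaling at a repelling fixed point comes from the theory of Poincar\'e functions \cite{P}, and invariant regions are the standard way to locate the image, as in \cite{RR}. Our $g$ differs from the inverse of Frank's map only by a linear change of coordinates and one sign.

We use no result of those papers. We quote only the following textbook consequence of the Cauchy estimates and the Arzel\`a--Ascoli theorem \cite[\S2.2]{Ho}.

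\medskip
\noindent\textbf{Montel's theorem.}
\emph{A locally uniformly bounded sequence of holomorphic maps $\C^m\to\C^m$ has a subsequence that converges locally uniformly, together with its derivatives, to a holomorphic map.}

\section{Proof of Theorem \ref{main}}\label{proof}

Write $\|(u,v)\|=\max(|u|,|v|)$. For $p=(a,b)\in\C^2$ put
\[
\Phi_n(p)=g^n(2^{-n}p),\qquad\text{where}\quad g(u,v)=(u^2-2v,\;2u)
\]
and $g^n$ is the $n$th iterate of $g$.

\medskip
\noindent\textbf{Step 1: a limit with Jacobian 1.}
We have $\|g(p)\|\le\|p\|^2+2\|p\|$, that is, $1+\|g(p)\|\le(1+\|p\|)^2$. Hence
\begin{equation}\label{bound}
1+\|\Phi_n(p)\|\le\bigl(1+2^{-n}\|p\|\bigr)^{2^n}\le e^{\|p\|}.
\end{equation}
By Montel's theorem, a subsequence of $(\Phi_n)$ converges to an entire map $\Phi=(U,V)$. Since $\det Dg\equiv4$, we have $\det D\Phi_n\equiv4^n\cdot4^{-n}=1$, and so $\det D\Phi\equiv1$. The entire function
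\[
F(z,a,b)=U(a,b)+zV(a,b)
\]
therefore satisfies (ii):
\[
F_bF_{az}-F_aF_{bz}=(U_b+zV_b)V_a-(U_a+zV_a)V_b=-\det D\Phi=-1.
\]
For a function $G(z,H(a,b))$, with $G=G(z,w)$, the same expression equals $G_wG_{wz}(H_bH_a-H_aH_b)=0$. So $F$ is not of that form.

\medskip
\noindent\textbf{Step 2: the image of $\Phi$.}
The map $g$ sends the closed set
\[
K=\bigl\{(u,v):\ |v|\le\max\bigl(16,\sqrt{8|u|}\,\bigr)\bigr\}
\]
into itself. Indeed, let $(u,v)\in K$. If $|u|\le8$, then $|2u|\le16$. If $|u|>8$, then $|v|\le2|u|\le|u|^2/4$, so $8|u^2-2v|\ge4|u|^2=|2u|^2$. In both cases $g(u,v)\in K$.

For fixed $p$ and all large $n$ we have $\|2^{-n}p\|\le16$, so $2^{-n}p\in K$ and hence $\Phi_n(p)\in K$. As $K$ is closed, $\Phi(p)\in K$.

\medskip
\noindent\textbf{Step 3: normality.}
By Step 2, any sequence in the family has the form $u_k+zv_k$ with $(u_k,v_k)\in K$. If $(u_k)$ has a bounded subsequence, then $(v_k)$ is bounded along it, and a further subsequence of $u_k+zv_k$ converges locally uniformly to an affine function. Otherwise $u_k\to\infty$. Then $v_k/u_k\to0$ by the definition of $K$, so $u_k+zv_k=u_k(1+zv_k/u_k)\to\infty$ locally uniformly. This proves (i). \qed

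\section{Comparison with the earlier arguments}\label{compare}

The normality argument and the computation of $F_bF_{az}-F_aF_{bz}$ are essentially those of \cite{HTZ}. The saving is in the construction of $(U,V)$, which is the main part of their proof.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.14\textwidth}|p{0.43\textwidth}|p{0.30\textwidth}}
 & Proof in \cite{HTZ} & Section~\ref{proof}\\ \hline
Existence & Contraction in a weighted norm, exhaustion of the basin, eigenvalues, and the Rosay--Rudin theorem & Inequality \eqref{bound} and Montel's theorem\\
Image & Two sets and four cases, followed by a linear map and a shear & One set and two cases, with no change of coordinates\\
Jacobian & Nonzero by the biholomorphy in the Rosay--Rudin theorem & $4^n\cdot4^{-n}=1$
\end{tabular}
\end{center}

One could make the proof in \cite{HTZ} self-contained by using the direct linearization of \cite[Theorem~9.1]{RR} or \cite[Proposition~3.3]{Fr} in place of the general basin theorem. That route still needs a contraction estimate near the fixed point, convergence of the normalized iterates on the basin, a functional equation for their limit, and proofs that the limit is injective and onto $\C^2$. Only then can it be inverted to give $(U,V)$.

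Inequality \eqref{bound} replaces all of these steps. Compactness is enough because the two properties we need, $\det D\Phi\equiv1$ and $\Phi(\C^2)\subset K$, hold for every subsequential limit. The same inequality also gives the explicit growth bound
\[
|F(z,a,b)|\le(1+|z|)\bigl(e^{\max(|a|,|b|)}-1\bigr).
\]

\section{Any number of parameters}\label{more}

This section is not needed for Theorem~\ref{main}. It shows that the same three steps prove more.

\begin{theorem}
For every $m\ge2$ there is an entire function $F(z,p)$ on $\C\times\C^m$ such that $\{F(\cdot,p):p\in\C^m\}$ is normal on $\C$ and
\[
\det\bigl(\partial_z^{\,i-1}\partial_{p_j}F\bigr)_{i,j=1}^m\equiv1.
\]
In particular, $F$ is not of the form $G(z,H(p))$ with $G$ and $H\colon\C^m\to\C^{m-1}$ entire.
\end{theorem}

\begin{proof}
Use the maximum norm on $\C^m$, and let
\[
g(u)=\bigl(u_1^2+2(-1)^{m-1}u_m,\;2u_1,\;\dots,\;2u_{m-1}\bigr).
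\]
Then $1+\|g(u)\|\le(1+\|u\|)^2$, and expansion along the last column gives $\det Dg\equiv2^m$. As in Step 1, a subsequence of $g^n(2^{-n}p)$ converges to an entire map $\Phi=(U_1,\dots,U_m)$ with $\det D\Phi\equiv1$.

Put $c=2^{m+1}$ and
\[
h(u)=\max_{2\le j\le m}2^{1-j}|u_j|,\qquad
K=\bigl\{u:\ h(u)\le\max\bigl(c,\sqrt{2|u_1|}\,\bigr)\bigr\}.
\]
Let $u\in K$ and $u'=g(u)$, and note that $h(u')\le\max(|u_1|,h(u))$. If $|u_1|\le c$, then $h(u)\le c$, so $h(u')\le c$. If $|u_1|>c$, then $h(u)\le|u_1|$, so $h(u')\le|u_1|$ and
\[
2|u_1'|\ge2|u_1|^2-4|u_m|\ge2|u_1|^2-c\,h(u)\ge|u_1|^2\ge h(u')^2.
\]
Thus $g(K)\subset K$. Since $K$ is a closed neighbourhood of $0$, we get $\Phi(\C^m)\subset K$ as in Step 2.

Now set
\[
F(z,p)=\sum_{j=1}^mU_j(p)\,\frac{z^{j-1}}{(j-1)!}.
\]
Along a sequence in $K$ with $u_1$ bounded, all coordinates are bounded. Along a sequence in $K$ with $u_1\to\infty$, we have $u_j/u_1\to0$ for $j\ge2$. Normality follows as in Step 3.

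The matrix $(\partial_z^{\,i-1}\partial_{p_j}F)$ equals $T(z)\,D\Phi(p)$, where $T_{ij}(z)=\partial_z^{\,i-1}\bigl(z^{j-1}/(j-1)!\bigr)$. As $T$ is triangular with ones on the diagonal, the determinant is $1$. Finally, if $F=G(z,H(p))$, then for fixed $p$ the chain rule places the $m$ functions $\partial_{p_j}F(\cdot,p)$ in a space of dimension at most $m-1$. Their Wronskian, which is this determinant, would then vanish.
\end{proof}

\end{document}
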